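\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\nf}{\mathbf{fill}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\title{Subexponential Parameterized Algorithm for Ptolemaic Completion\\
and a Tight Lower Bound for Strongly Chordal Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Ptolemaic Completion} asks whether adding at most $k$ edges can make an $n$-vertex graph both chordal and distance-hereditary. The algorithms known so far take time $2^{\cO(k)}n^{\cO(1)}$. Building on the method of Fomin and Villanger for \textsc{Minimum Fill-in}, we solve the problem in time $2^{\cO(\sqrt{k}\log k)}+n^{\cO(1)}$. We obtain the same bound for \textsc{3-Leaf Power Completion}.

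We also show where such results end. Kaplan, Shamir, and Tarjan [FOCS 1994] gave single-exponential algorithms for completion to chordal, proper interval, and strongly chordal graphs. The first two problems have since been solved in subexponential time. We prove that the third has no $2^{o(k)}n^{\cO(1)}$ algorithm, even on split graphs, unless the Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle on four or more vertices, and a \emph{gem} is an induced four-vertex path together with a vertex adjacent to all of it. A graph is \emph{chordal} if it has no hole, and \emph{Ptolemaic} if it has neither a hole nor an induced gem. Our main problem is the following.

\begin{center}
\fbox{\begin{minipage}{11.5cm}
\noindent\textsc{Ptolemaic Completion}\\
{\sl Input:} A graph $G$ and an integer $k\geq 0$.\\
{\sl Question:} Can $G$ be made Ptolemaic by adding at most $k$ edges?
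\end{minipage}}
\end{center}

The completion problem for any other graph class is defined in the same way. Ptolemaic graphs are exactly the chordal distance-hereditary graphs \cite{Howorka}. They include block graphs, trivially perfect graphs, and the 3-leaf powers studied in phylogenetics. They are contained in the strongly chordal graphs. Chordal, strongly chordal, and Ptolemaic graphs are the graph counterparts of $\alpha$-, $\beta$-, and $\gamma$-acyclic database schemes; see \cite{BLS}.

The parameterized study of completion problems began with Kaplan, Shamir, and Tarjan \cite{KST}. They solved completion to chordal, strongly chordal, and proper interval graphs in time $2^{\cO(k)}n^{\cO(1)}$. Fomin and Villanger \cite{FV} reduced the dependence on $k$ to $2^{\cO(\sqrt k\log k)}$ for chordal graphs. Subexponential algorithms followed for split graphs \cite{Ghosh}, threshold and trivially perfect graphs \cite{DFPV}, proper interval graphs \cite{BFPPproper}, and interval graphs \cite{BFPPinterval}. It was suggested in \cite{BCKMP} that the approach can in principle be applied to any subclass of chordal graphs with a well-defined global structure. The survey \cite{survey} describes this line of work.

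To our knowledge, three standard subclasses have remained unresolved despite having single-exponential algorithms. For Ptolemaic graphs and 3-leaf powers, polynomial kernels are known \cite{CGP,BPP}, and branching on holes and small obstructions as in \cite{KST,Cai} takes time $2^{\cO(k)}n^{\cO(1)}$. For strongly chordal graphs, the single-exponential dependence of \cite{KST} has stood since 1994. The known hardness argument for this class is Yannakakis' reduction from chain completion \cite{Yannakakis}, see \cite{CaoSandeep}. It cannot exclude a subexponential algorithm, because chain completion has one \cite{FV}.

In this paper we settle all three cases.
\begin{itemize}
\item \textsc{Ptolemaic Completion} and \textsc{3-Leaf Power Completion} are solvable in time $2^{\cO(\sqrt k\log k)}+n^{\cO(1)}$ (Theorems~\ref{thm:main} and~\ref{thm:leaf}).
\item Assuming the Exponential Time Hypothesis (ETH), \textsc{Strongly Chordal Completion} and \textsc{Chordal Bipartite Completion} are not solvable in time $2^{o(k)}n^{\cO(1)}$ (Theorem~\ref{thm:lower}). So the algorithm of \cite{KST} for strongly chordal graphs is optimal up to the base of the exponential.
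\end{itemize}
Thus, along the chain
\[
\text{Ptolemaic}\ \subset\ \text{strongly chordal}\ \subset\ \text{chordal},
\]
subexponential completion is possible at both ends and, under ETH, impossible in the middle.

\medskip\noindent\textbf{Overview of the approach.}
The idea we take from Fomin and Villanger is that a dynamic program over a clique tree needs only the cliques that can occur in a solution within the budget. Such a clique may be large, but it can be rebuilt from $\cO(\sqrt k)$ vertices. Our algorithm follows their plan.
\begin{itemize}
\item[Step A.] Reduce the number of vertices to $k^{\cO(1)}$ with a known kernel.
\item[Step B.] List $n^{\cO(\sqrt k)}$ sets that include all maximal cliques of an optimum solution.
\item[Step C.] Assemble a solution from this list by dynamic programming.
\end{itemize}

Steps B and C of \cite{FV} rest on the theory of minimal triangulations \cite{BT}. There, each component outside a maximal clique keeps its original neighborhood in the clique and is completed independently of the other components. Neither property holds for Ptolemaic completions. The neighborhoods must be enlarged until they form a laminar family, so the choices for different components interact.

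We isolate this interaction as a problem on set systems and solve it in time $n^{\cO(\sqrt k)}$. The solution is used twice: to list the cliques in Step B, and to evaluate each transition in Step C. We also use the familiar observation that only $\cO(\sqrt k)$ vertices receive more than $\sqrt k$ new edges, as in \cite{DFPV,BFPPproper,BFPPinterval}.

The closest earlier algorithm is the one of Drange et al.\ \cite{DFPV} for trivially perfect completion. That problem is a special case of ours, since a graph is trivially perfect exactly when adding a universal vertex makes it Ptolemaic.

The lower bound does not use the method of \cite{FV}. It is a direct reduction from \textsc{Vertex Cover}. A single complete bipartite subgraph supplies chords for almost all long cycles, which lets gadgets be wired together in an arbitrary pattern. Related freedom appears in Spinrad's count of totally balanced matrices \cite{Spinrad}.

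\medskip
Section~\ref{sec:prelim} collects definitions and structural facts. Section~\ref{sec:laminar} solves the problem on set systems. Sections~\ref{sec:list} and~\ref{sec:dp} carry out Steps B and C, and Section~\ref{sec:together} combines the steps. Section~\ref{sec:other} treats 3-leaf powers and a matrix flipping problem. The lower bound is in Section~\ref{sec:lower}, and open problems are in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The input graph is $G=(V,E)$ and $n=|V|$. For $W\subseteq V$, we write $N_G(W)$ for the set of vertices outside $W$ with a neighbor in $W$, and $\nf(W)$ for the number of nonadjacent pairs of $G$ inside $W$. The closed neighborhood of $v$ is $N_G[v]$. We identify components with their vertex sets.

A \emph{completion} of $G$ is a supergraph $H$ on $V$ in the target class. Its new edges are \emph{fill edges}, and it is \emph{minimum} if it has as few as possible. A family of sets is \emph{laminar} if any two members are nested or disjoint. We assume $k\geq1$ and put $\kappa=\lceil\sqrt k\,\rceil$.

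\medskip\noindent\textbf{Ptolemaic graphs.}
We use one standard fact about chordal graphs.

\begin{proposition}[see \cite{BT}]\label{pr:nofull}
If $\Omega$ is a maximal clique of a chordal graph $H$, then no component $C$ of $H-\Omega$ has $N_H(C)=\Omega$.
\end{proposition}

The next two lemmas are forms of the known laminar structure of Ptolemaic graphs \cite{Howorka,UeharaUno}. We prove the versions that we need.

\begin{lemma}\label{lem:glue}
Let the vertex set of $H$ be partitioned into a clique $\Omega$ and sets $C_1,\dots,C_p$, with no edges between different $C_i$. Let $K_1,\dots,K_p$ be a laminar family of subsets of $\Omega$. Suppose that for each $i$ the graph $H[C_i\cup K_i]$ is Ptolemaic, and every vertex of $C_i$ has neighborhood $K_i$ or $\emptyset$ in $\Omega$. Then $H$ is Ptolemaic.
\end{lemma}
\begin{proof}
Suppose that $W$ induces a hole or a gem. Then $W\not\subseteq\Omega$. Among the indices $i$ with $W\cap C_i\neq\emptyset$, choose one with $K_i$ inclusion-minimal. For every $j$ with $W\cap C_j\neq\emptyset$, the set $K_j$ contains $K_i$ or is disjoint from it. So all vertices of $W\cap K_i$ have the same closed neighborhood in $H[W]$. No two vertices of a hole or a gem have this property, and hence $|W\cap K_i|\leq1$.

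Holes and gems are 2-connected, so $W\sm K_i$ is connected. It meets $C_i$ and avoids $N_H(C_i)$. Therefore $W\subseteq C_i\cup K_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $\Omega$ be a maximal clique of a Ptolemaic graph $H$.
\begin{enumerate}
\item[(i)] If $C$ is a component of $H-\Omega$, then every vertex of $C$ is adjacent to all or to none of $N_H(C)$.
\item[(ii)] The sets $N_H(C)$, over all components $C$ of $H-\Omega$, form a laminar family.
\item[(iii)] There are $a,b\in\Omega$, possibly equal, with $\Omega=N_H[a]\cap N_H[b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $x\in C$ is adjacent to $v\in N_H(C)$ but not to $b\in N_H(C)$. A shortest $vb$-path with nonempty interior in $C$ forms an induced cycle with the edge $vb$. So some $c\in C$ is adjacent to both $v$ and $b$.

Take a shortest $cx$-path in $H[C]$. Its ends are adjacent to $v$, and since $H$ has no hole, all its vertices are. The path has an edge $c'd$ such that $b$ is adjacent to $c'$ but not to $d$. By Proposition~\ref{pr:nofull} there is $a\in\Omega\sm N_H(C)$. Then $abc'd$ is an induced path in the neighborhood of $v$, giving a gem.

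(ii) Suppose that $v\in N_H(C)\cap N_H(C')$, $b\in N_H(C)\sm N_H(C')$, and $b'\in N_H(C')\sm N_H(C)$. Let $c\in C$ and $c'\in C'$ be neighbors of $v$. By (i), $cbb'c'$ is an induced path in the neighborhood of $v$, again giving a gem.

(iii) If $N_H(\Omega)=\emptyset$, take any $a=b$. Otherwise let $K$ be a maximal member of the family in (ii). Choose $a\in K$ and, by Proposition~\ref{pr:nofull}, $b\in\Omega\sm K$. No member contains both $a$ and $b$, so they have no common neighbor outside $\Omega$.
\end{proof}

\medskip\noindent\textbf{Leaf powers and strongly chordal graphs.}
A graph is a \emph{3-leaf power} if its vertices are the leaves of a tree, two being adjacent exactly when their distance in the tree is at most three.

\begin{proposition}[\cite{BrandstadtLe,DGHN}]\label{pr:leaf}
A graph is a 3-leaf power if and only if it arises from a forest by replacing each node with a nonempty clique and completely joining the cliques of adjacent nodes.
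\end{proposition}

A \emph{long hole} is a hole on at least six vertices. A bipartite graph without long holes is \emph{chordal bipartite}. A \emph{sun} consists of a clique $q_1,\dots,q_t$, with $t\geq3$, and an independent set $s_1,\dots,s_t$, where $s_i$ is adjacent exactly to $q_i$ and $q_{i+1}$ (indices modulo $t$). A graph is \emph{strongly chordal} if it is chordal and has no induced sun. Farber showed that the closed neighborhood matrix of such a graph is totally balanced. Passing to a submatrix gives the following.

\begin{proposition}[\cite{Farber}]\label{pr:farber}
If $H$ is strongly chordal and $R,L$ are disjoint vertex sets, then the edges of $H$ between $R$ and $L$ form a chordal bipartite graph.
\end{proposition}

\medskip\noindent\textbf{Kernels and ETH.}
ETH states that 3-SAT cannot be solved in time subexponential in the number of variables.

\begin{proposition}[\cite{CGP,BPP}]\label{pr:kernel}
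An instance $(G,k)$ of \textsc{Ptolemaic Completion} can be transformed in polynomial time into an equivalent instance with $\cO(k^4)$ vertices and parameter at most $k$. The same holds for \textsc{3-Leaf Power Completion} with $\cO(k^3)$ vertices.
\end{proposition}

\begin{proposition}[\cite{IPZ}]\label{pr:eth}
Unless ETH fails, \textsc{Vertex Cover} on graphs with $n$ vertices and $m$ edges cannot be solved in time $2^{o(n+m)}$.
\end{proposition}

\section{Laminar covers}\label{sec:laminar}

Fix a set $\Omega$ and nonempty subsets $N_1,\dots,N_p$ of it, where $|\Omega|,p\leq n$. A \emph{cover} is a laminar sequence $(K_1,\dots,K_p)$ with $N_i\subseteq K_i\subseteq\Omega$; repetitions are allowed. Its \emph{excess} is $\sum_i|K_i\sm N_i|$. It is \emph{tight} if no other cover $(K'_i)$ has $K'_i\subseteq K_i$ for all $i$. A tight cover of excess at most $k$ is called \emph{vital}.

For $K\subseteq\Omega$, put $I(K)=\{i: N_i\subseteq K\}$. The \emph{components} of an index set $I$ are the vertex sets of the connected components of the hypergraph with vertex set $\bigcup_{i\in I}N_i$ and edges $N_i$, $i\in I$.

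\begin{lemma}\label{lem:tight}
Let $K$ be a member of a tight cover $(K_i)$. Then
\begin{enumerate}
\item[(T1)] $i\in I(K)$ if and only if $K_i\subseteq K$, and
\item[(T2)] $K$ is the only component of $I(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K_i\subseteq K$, then $i\in I(K)$. If $i\in I(K)$, then $K_i$ meets $K$, so the two sets are nested. Were $K_i$ strictly larger, we could replace it by $K$, contrary to tightness. This proves (T1).

For $i\in I(K)$, let $D_i$ be the component of $I(K)$ containing $N_i$, and replace $K_i$ by $K_i\cap D_i$. The new sets are laminar among themselves, because different components are disjoint. By (T1), every unchanged member contains $K$ or is disjoint from it. So we again have a cover, and by tightness no set has changed. For $j$ with $K_j=K$, this gives $K\subseteq D_j\subseteq K$.
\end{proof}

A member of a vital cover can differ from every $N_i$ in far more than $\sqrt k$ elements. It still has a short description.

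\begin{lemma}\label{lem:members}
In time $n^{\cO(\kappa)}$ one can compute a family $\cL$ of subsets of $\Omega$ that contains every member of every vital cover and every component of $\{1,\dots,p\}$.
\end{lemma}
\begin{proof}
Let $\cL$ consist of
\begin{enumerate}
\item the sets $N_i\cup Z$, where $Z\subseteq\Omega$ and $|Z|\leq\kappa$;
\item the components of $\{i:|N_i|<s\}\sm J$, for all $s\leq n+1$ and all index sets $J$ with $|J|\leq\kappa$.
\end{enumerate}
The components of $\{1,\dots,p\}$ arise from $s=n+1$ and $J=\emptyset$.

Let $K$ be a member of a vital cover $(K_i)$ that is not of the first kind, and put $s=|K|-\kappa$. Then $|N_i|<s$ for every $i\in I(K)$. Let $J$ be the set of indices $i\notin I(K)$ such that $|N_i|<s$ and $N_i$ meets $K$. For $i\in J$, laminarity forces $K_i\supseteq K$, so $|K_i\sm N_i|>\kappa$. Hence $|J|\leq k/\kappa\leq\kappa$.

The indices in $\{i:|N_i|<s\}\sm J$ whose sets meet $K$ are exactly those of $I(K)$. By (T2), $K$ is of the second kind.
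\end{proof}

Now suppose that a cost $c_i(K)\in\mathbb N\cup\{\infty\}$ is given for each $K\in\cL$ and $i\in I(K)$. The cost of a cover with members in $\cL$ is $\sum_i c_i(K_i)$.

\begin{lemma}\label{lem:optimize}
In time $n^{\cO(\kappa)}$ one can compute a value $\gamma$ that is at most the cost of every vital cover and, if finite, is the cost of some cover with members in $\cL$.
\end{lemma}
\begin{proof}
For each $K\in\cL$ we construct below a list of $n^{\cO(\kappa)}$ \emph{candidates}. A candidate is a possibly empty family $\cP\subseteq\cL$ of pairwise disjoint proper subsets of $K$. In order of increasing $|K|$, compute
\begin{equation}\label{eq:laminar}
\gamma(K)=\min_{\cP}\Bigl[\ \sum_{K'\in\cP}\gamma(K')+\sum_{i\in I(K)\sm\bigcup_{K'\in\cP}I(K')}c_i(K)\Bigr],
\end{equation}
where the minimum over an empty list is $\infty$. Let $\gamma$ be the sum of $\gamma(K)$ over the components $K$ of $\{1,\dots,p\}$. By induction, a finite $\gamma(K)$ is the cost of a laminar choice of sets $K_i\in\cL$ with $N_i\subseteq K_i\subseteq K$ for $i\in I(K)$. So a finite $\gamma$ is the cost of a cover.

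Fix a vital cover $(K_i)$ and a member $K$. Let $\cP^*$ be the family of maximal members properly contained in $K$, and let $T=\{i:K_i=K\}$. By (T1), $T$ is the index set of the second sum in \eqref{eq:laminar} for $\cP=\cP^*$. By (T2), $\cP^*$ is the family of components of $I(K)\sm T$.

Suppose that $\cP^*$ is always a candidate. Then induction gives $\gamma(K)\leq\sum_{i\in I(K)}c_i(K_i)$. By (T2), the maximal members of the cover are the components of $\{1,\dots,p\}$, so $\gamma$ is at most the cost of the cover.

It remains to list the candidates. If $|K|\leq2\kappa$, we try all families of disjoint nonempty subsets of $K$. There are at most $(n+1)^{2\kappa}$ of them.

Let $|K|>2\kappa$, and call $i\in I(K)$ \emph{large} if $|K\sm N_i|\leq\kappa$. The sets of any two large indices intersect. So all large indices outside $T$ belong to $I(K')$ for a single $K'\in\cP^*$, and this set satisfies $|K\sm K'|\leq\kappa$. If there are no such indices, put $K'=\emptyset$. In both cases, the large indices in $T$ are exactly the large indices outside $I(K')$.

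Every other index in $T$ contributes more than $\kappa$ to the excess, so these indices form a set $J$ of size at most $\kappa$. Thus $K'$ and $J$ determine $T$, and $T$ determines $\cP^*$. We try all $n^{\cO(\kappa)}$ choices of $K'$ and $J$, and keep the resulting families that have the form required of a candidate.
\end{proof}

\section{Listing vital cliques}\label{sec:list}

In this section and the next, $G$ is connected. For a nonempty set $\Omega\subseteq V$, the neighborhoods of the components of $G-\Omega$ are nonempty subsets of $\Omega$. By a cover \emph{at $\Omega$} we mean a cover of these sets. We write $\cL(\Omega)$ for the corresponding family from Lemma~\ref{lem:members}.

Call $\Omega$ a \emph{vital clique} if it is a maximal clique of some minimum Ptolemaic completion with at most $k$ fill edges.

\begin{lemma}\label{lem:minimum}
Let $H$ be a minimum Ptolemaic completion of $G$ with at most $k$ fill edges, and let $\Omega$ be a maximal clique of $H$. Then $G-\Omega$ and $H-\Omega$ have the same components $C_1,\dots,C_p$, and $(N_H(C_1),\dots,N_H(C_p))$ is a vital cover at $\Omega$.
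\end{lemma}
\begin{proof}
Let $C_1,\dots,C_p$ be the components of $G-\Omega$. Let $K_i$ be the neighborhood in $H$ of the component of $H-\Omega$ that contains $C_i$. By Lemma~\ref{lem:structure}, $(K_i)$ is a cover, and each vertex of $C_i$ has neighborhood $K_i$ or $\emptyset$ in $\Omega$. Since $N_G(C_i)\neq\emptyset$, the first alternative occurs in $C_i$. So $K_i=N_H(C_i)\cap\Omega$.

Let $(K'_i)$ be any cover with $K'_i\subseteq K_i$. Delete from $H$ all edges between different sets $C_i$, and all edges between $C_i$ and $K_i\sm K'_i$. Only fill edges are deleted. The subgraphs induced by $C_i\cup K'_i$ are unchanged, so the result is Ptolemaic by Lemma~\ref{lem:glue}. As $H$ is minimum, nothing was deleted. Hence the $C_i$ are the components of $H-\Omega$, and the cover is tight.

Finally, each vertex of $K_i\sm N_G(C_i)$ is joined to $C_i$ by a fill edge. These edges are all distinct, so the excess is at most $k$.
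\end{proof}

\begin{lemma}\label{lem:cliques}
In time $n^{\cO(\kappa)}$ one can compute a family $\Pi$ of nonempty vertex sets that contains every vital clique.
\end{lemma}
\begin{proof}
Let $\Pi_0$ consist of the nonempty sets
\[
\bigl((N_G[a]\cap N_G[b])\sm Z_1\bigr)\cup Z_2,
\qquad a,b\in V,\quad |Z_1|\leq2\kappa,\quad |Z_2|\leq4\kappa .
\]
Let $\Pi$ consist of $\Pi_0$ and all nonempty sets $K\cup Z$, where $|Z|\leq2\kappa$ and either $K=\emptyset$ or $K\in\cL(\Omega')$ for some $\Omega'\in\Pi_0$.

Let $\Omega$ be a maximal clique of a minimum completion $H$ with at most $k$ fill edges. Let $X$ be the set of vertices incident with more than $\kappa$ fill edges. Then $|X|\leq2\kappa$. If $\Omega\subseteq X$, we are done.

Otherwise extend $\Omega\sm X$ to a maximal clique $\Omega_0$ of $H-X$. Then extend $\Omega_0$ to a maximal clique $\Omega'$ of $H$, so that $\Omega'\sm X=\Omega_0$. Lemma~\ref{lem:structure}(iii), applied to $H-X$, gives $a,b\notin X$ with
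\[
\Omega_0=(N_H[a]\cap N_H[b])\sm X .
\]
Thus $\Omega'$ is obtained from $(N_G[a]\cap N_G[b])\sm X$ by adding at most $2\kappa$ vertices joined to $a$ or $b$ by a fill edge and at most $2\kappa$ vertices of $X$. Hence $\Omega'\in\Pi_0$, and we may assume $\Omega\neq\Omega'$.

The set $Z=\Omega\sm\Omega'$ is a nonempty clique of $H$ contained in $X$. It lies in one component $C$ of $H-\Omega'$. Every vertex of $Z$ is adjacent to the nonempty set $\Omega\cap\Omega'$, and therefore to all of $N_H(C)$ by Lemma~\ref{lem:structure}(i). So $N_H(C)\cup Z$ is a clique of $H$ containing $\Omega$, and by maximality it equals $\Omega$. By Lemmas~\ref{lem:minimum} and~\ref{lem:members}, $N_H(C)\in\cL(\Omega')$. Thus $\Omega\in\Pi$.
\end{proof}

\section{Searching the remaining solutions}\label{sec:dp}

Put $\cK=\{\emptyset\}\cup\bigcup_{\Omega\in\Pi}\cL(\Omega)$. A \emph{block} is a pair $(K,C)$, where $K\in\cK$ and $C$ is a component of $G-K$. There are $n^{\cO(\kappa)}$ blocks, one of which is $(\emptyset,V)$. Unlike in \cite{BT,FV}, the set $K$ may be strictly larger than $N_G(C)$.

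A \emph{realization} of $(K,C)$ is a Ptolemaic supergraph of $G[K\cup C]$, on the same vertices, in which $K$ is a clique and every vertex of $C$ is adjacent to all or to none of $K$. Its \emph{cost} is the number of its fill edges with an end in $C$. The realizations of $(\emptyset,V)$ are exactly the Ptolemaic completions of $G$.

\begin{lemma}\label{lem:dp}
For a connected graph $G$, one can in time $n^{\cO(\kappa)}$ either compute the number of fill edges in a minimum Ptolemaic completion or correctly report that it exceeds $k$.
\end{lemma}
\begin{proof}
We compute a value $\beta(K,C)$ for every block, in order of increasing $|C|$.

Consider $\Omega\in\Pi$ with $K\subsetneq\Omega\subseteq K\cup C$, and let $C_1,\dots,C_p$ be the components of $G-\Omega$. Each $C_i$ is either disjoint from $C$ or a proper subset of $C$. In the second case we call it \emph{inner}. For $K'\in\cL(\Omega)$ with $N_G(C_i)\subseteq K'$, the pair $(K',C_i)$ is a block, and we set
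\[
c_i(K')=
\begin{cases}
0 & \text{if $C_i$ is not inner},\\
\beta(K',C_i) & \text{if $C_i$ is inner, and $K\subseteq K'$ or $K\cap K'=\emptyset$},\\
\infty & \text{otherwise}.
\end{cases}
\]
Let $\gamma(K,C,\Omega)$ be the value returned by Lemma~\ref{lem:optimize} for these costs. Define
\begin{equation}\label{eq:dp}
\beta(K,C)=\min_{\Omega\in\Pi,\ K\subsetneq\Omega\subseteq K\cup C}
\bigl[\nf(\Omega)-\nf(K)+\gamma(K,C,\Omega)\bigr],
\end{equation}
where an empty minimum is $\infty$. The whole computation takes time $n^{\cO(\kappa)}$.

\begin{claim}\label{cl:sound}
If $\beta(K,C)$ is finite, then $(K,C)$ has a realization of that cost.
\end{claim}
\begin{proof}
We use induction on $|C|$. Take $\Omega$ attaining the minimum, and a cover $(K_i)$ of cost $\gamma(K,C,\Omega)$. Make $\Omega$ a clique, and for each inner $C_i$ add a realization of $(K_i,C_i)$ of cost $\beta(K_i,C_i)$. The result contains $G[K\cup C]$ and is Ptolemaic by Lemma~\ref{lem:glue}.

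The vertices of $\Omega\sm K$ are adjacent to all of $K$. A vertex of an inner $C_i$ has neighborhood $K_i$ or $\emptyset$ in $\Omega$, and $K_i$ contains $K$ or is disjoint from it. So we have a realization. Each fill edge with an end in $C$ either lies inside $\Omega$ or has an end in exactly one inner component. Hence the cost is given by \eqref{eq:dp}.
\end{proof}

Now let $H$ be a minimum completion, and suppose that it has at most $k$ fill edges. An \emph{$H$-block} is either $(\emptyset,V)$ or a pair $(N_H(C),C)$, where $C$ is a component of $H-\Omega$ for some maximal clique $\Omega$ of $H$. By Lemmas~\ref{lem:minimum}, \ref{lem:cliques}, and~\ref{lem:members}, every $H$-block is a block.

\begin{claim}\label{cl:complete}
For every $H$-block $(K,C)$, the value $\beta(K,C)$ is at most the number of fill edges of $H$ with an end in $C$.
\end{claim}
\begin{proof}
We again use induction on $|C|$. By Lemma~\ref{lem:structure}(i), some $v\in C$ is adjacent in $H$ to all of $K$. Let $\Omega$ be a maximal clique of $H$ containing $K\cup\{v\}$. Then $K\subsetneq\Omega\subseteq N_H[v]\subseteq K\cup C$, and $\Omega\in\Pi$.

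By Lemma~\ref{lem:minimum}, the sets $K_i=N_H(C_i)$ form a vital cover at $\Omega$, and the pairs $(K_i,C_i)$ are $H$-blocks. Suppose that $C_i$ is inner and $K_i$ meets $K$. Then some vertex of $C_i\subseteq C$ has a neighbor in $K$. By Lemma~\ref{lem:structure}(i) it is adjacent to all of $K$, so $K\subseteq K_i$.

Therefore $c_i(K_i)=\beta(K_i,C_i)$ for every inner $C_i$. By Lemma~\ref{lem:optimize}, $\gamma(K,C,\Omega)$ is at most the sum of these values. The claim follows from the induction hypothesis and \eqref{eq:dp}.
\end{proof}

By Claim~\ref{cl:sound}, $\beta(\emptyset,V)$ is never below the optimum. By Claim~\ref{cl:complete}, it equals the optimum whenever the optimum is at most $k$.
\end{proof}

\section{Combining the steps}\label{sec:together}

\begin{theorem}\label{thm:main}
\textsc{Ptolemaic Completion} can be solved in time $2^{\cO(\sqrt k\log k)}+n^{\cO(1)}$.
\end{theorem}
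\begin{proof}
\noindent\textbf{Step A.} Proposition~\ref{pr:kernel} reduces the instance in polynomial time to one with $\cO(k^4)$ vertices, without increasing the parameter. Ptolemaic graphs are closed under induced subgraphs and disjoint unions. So the optimum is the sum of the optima of the connected components.

\smallskip\noindent\textbf{Step B.} For each component, Lemma~\ref{lem:cliques} lists a family containing its vital cliques in time $(k^4)^{\cO(\kappa)}=2^{\cO(\sqrt k\log k)}$.

\smallskip\noindent\textbf{Step C.} Within the same bound, Lemma~\ref{lem:dp} finds the optimum of each component or shows that it exceeds the budget. We accept exactly when all optima are found and their sum is within the budget.
\end{proof}

\section{Applications to related problems}\label{sec:other}

\noindent\textbf{Flips toward a perfect phylogeny.}
A binary matrix describes a rooted perfect phylogeny when the supports of its columns form a laminar family. The minimum-flip problem of Chen et al.\ \cite{CEFS} asks for few changes that achieve this. In its insertion version, only zeros may be changed.

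\begin{corollary}
Given a binary matrix $M$, one can decide in time $2^{\cO(\sqrt k\log k)}+|M|^{\cO(1)}$ whether changing at most $k$ zeros to ones makes the column supports laminar.
\end{corollary}
\begin{proof}
Form a graph in which the rows are a clique, the columns are an independent set, and each column is adjacent to its support. If the supports are made laminar, the graph becomes Ptolemaic by Lemma~\ref{lem:glue}.

Conversely, take a Ptolemaic completion. Suppose that columns $c,c'$ have a common row neighbor $v$, that a row $b$ is adjacent to $c$ but not $c'$, and that a row $b'$ is adjacent to $c'$ but not $c$. Then $c,b,b',c'$ either induce a hole or form a gem with $v$. So the row neighborhoods of the columns are laminar. The two problems thus have the same optimum, and Theorem~\ref{thm:main} applies.
\end{proof}

\medskip\noindent\textbf{3-leaf powers.}
For this class we list the cliques of Proposition~\ref{pr:leaf} instead of the maximal cliques.

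\begin{theorem}\label{thm:leaf}
\textsc{3-Leaf Power Completion} can be solved in time $2^{\cO(\sqrt k\log k)}+n^{\cO(1)}$.
\end{theorem}
\begin{proof}
As in Theorem~\ref{thm:main}, it suffices to prove the analogue of Lemma~\ref{lem:dp} for a connected graph $G$.

A \emph{model} is a rooted tree whose nodes, called \emph{classes}, are nonempty sets partitioning $V$, such that every edge of $G$ lies within a class or between adjacent classes. It defines a completion $H$ in which the classes are cliques and adjacent classes are completely joined. By Proposition~\ref{pr:leaf}, every completion arises in this way.

Suppose that the optimum is at most $k$. Fix a model with the fewest fill edges and, subject to that, the least total depth. Here the depth of a vertex is the depth of its class.

\begin{claim}\label{cl:subtree}
If $Q$ is a child of $K$, then the union $C$ of the classes in the subtree of $Q$ is a component of $G-K$.
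\end{claim}
\begin{proof}
We have $N_G(C)\subseteq K$. Since $G$ is connected, each component of $G[C]$ has a neighbor in $K$ and so meets $Q$. The classes it meets form a subtree rooted at $Q$. If there are several components, give each its own copy of that subtree below $K$, with the classes restricted to the component. This adds no edge and removes a fill edge inside $Q$, a contradiction.
\end{proof}

Let $\cM$ contain all sets of size at most $2\kappa$, and all sets that differ from some $N_G[a]\cap N_G[b]$ in at most $3\kappa$ vertices, where $a=b$ is allowed. Let $\cK'$ consist of the sets
\[
M\sm M',\qquad M\cap N_G(Z),\qquad M\sm N_G(Z)
\qquad (M,M'\in\cM,\ |Z|\leq2\kappa).
\]
Then $\emptyset\in\cM\subseteq\cK'$ and $|\cK'|=n^{\cO(\kappa)}$.

\begin{claim}\label{cl:classes}
Every class belongs to $\cK'$.
\end{claim}
\begin{proof}
Let $X$ be the set of vertices incident with more than $\kappa$ fill edges, so $|X|\leq2\kappa$. Call a class \emph{cheap} if it is not contained in $X$. A class that is not cheap is in $\cM$. So let $K$ be cheap and take $a\in K\sm X$.

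If $K$ has no cheap neighbor, it is obtained from $N_H[a]$ by removing vertices of $X$, so $K\in\cM$. If it has two cheap neighbors, choose $b,b'\notin X$, one in each. Then $K=N_H[b]\cap N_H[b']\in\cM$.

Suppose that $K$ has exactly one cheap neighbor $Q$, and take $b\in Q\sm X$. Then
\[
M:=K\cup Q=N_H[a]\cap N_H[b]\in\cM .
\]
If $Q$ has a second cheap neighbor, then $Q\in\cM$ by the previous case, and $K=M\sm Q\in\cK'$.

Otherwise, let $Z_K$ and $Z_Q$ be the unions of the remaining neighbors of $K$ and of $Q$. Both are subsets of $X$. They are not both empty, since then merging $K$ and $Q$ would lower the total depth. A vertex of $M$ with a $G$-neighbor in $Z_K$ lies in $K$, and one with a $G$-neighbor in $Z_Q$ lies in $Q$. Call the other vertices of $M$ \emph{free}. They have no $G$-neighbors outside $M$.

Of the classes $K$ and $Q$, consider the one whose set $Z_K$ or $Z_Q$ is larger, taking the deeper class in case of a tie. That set is nonempty and $G$ is connected, so this class has a vertex that is not free. If it also had a free vertex, we could move that vertex to the other class. This would reduce the number of fill edges, or keep it and lower the total depth. Hence all free vertices lie in the other class. Therefore $K=M\cap N_G(Z_K)$ or $K=M\sm N_G(Z_Q)$.
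\end{proof}

For $K\in\cK'$ and a component $C$ of $G-K$, compute in order of increasing $|C|$
\[
\beta(K,C)=\min_{Q}\Bigl[\nf(K\cup Q)-\nf(K)+\sum_{C'}\beta(Q,C')\Bigr].
\]
Here $Q$ ranges over the nonempty members of $\cK'$ with $N_G(K)\cap C\subseteq Q\subseteq C$. The set $C'$ ranges over the components of $G[C\sm Q]$, which are also components of $G-Q$. An empty minimum is $\infty$.

Unfolding a finite value of $\beta(\emptyset,V)$ gives a model with that many fill edges. By Claims~\ref{cl:subtree} and~\ref{cl:classes}, the fixed optimum model is one of the possible unfoldings. So $\beta(\emptyset,V)$ is never below the optimum, and equals it when the optimum is at most $k$. The running time is $n^{\cO(\kappa)}$.
\end{proof}

\section{A lower bound for strongly chordal graphs}\label{sec:lower}

We work first with bipartite graphs, whose two sides we call \emph{rows} and \emph{columns}. In \textsc{Chordal Bipartite Completion}, edges may be added between rows and columns. For a bipartite graph $B$, let $B^*$ be the split graph obtained by making the columns a clique. The following connection between the two classes is well known; see \cite{BLS}.

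\begin{lemma}\label{lem:split}
The graph $B$ has a chordal bipartite completion with at most $k$ fill edges if and only if $B^*$ has a strongly chordal completion with at most $k$ fill edges.
\end{lemma}
\begin{proof}
By Proposition~\ref{pr:farber}, the row--column edges of a strongly chordal completion of $B^*$ form a chordal bipartite completion of $B$.

Conversely, let $B_1$ be a chordal bipartite completion of $B$. The split graph $B_1^*$ is chordal. Suppose that it has an induced sun. Each $q_i$ has two nonadjacent neighbors, so it is a column. Each $s_i$ misses some $q_j$, so it is a row. These vertices induce a long hole in $B_1$, a contradiction.
\end{proof}

\medskip\noindent\textbf{Gadgets.}
A \emph{gadget} is a bipartite graph with three \emph{hubs} $h_1,h_2,h_3$ on one side. The other side consists of three disjoint nonempty \emph{groups} $P_1,P_2,P_3$ and some \emph{full} vertices. A vertex of $P_i$ is adjacent to the two hubs other than $h_i$. A full vertex is adjacent to all three hubs. To \emph{close} $P_i$ is to add all edges between $h_i$ and $P_i$.

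\begin{lemma}\label{lem:gadget}
A bipartite supergraph of a gadget, with the same two sides, is chordal bipartite if and only if some group is closed in it.
\end{lemma}
\begin{proof}
If no group is closed, choose from each $P_i$ a vertex not adjacent to $h_i$. These three vertices and the hubs induce a 6-cycle. Conversely, a long hole must use all three hubs. If $P_i$ is closed, then $h_i$ is adjacent to the whole opposite side and lies on no long hole.
\end{proof}

\medskip\noindent\textbf{The construction.}
Let $(\Gamma,t)$ be an instance of \textsc{Vertex Cover}. We may assume that $\Gamma$ has $m\geq1$ edges and no isolated vertices, and that $t\leq 2m$. Write $d(u)$ for the degree of $u$. We build a bipartite graph $B$ as follows.
\begin{enumerate}
\item For each vertex $u$, take a gadget whose hubs are rows and whose groups have sizes
\[
|P_1|=d(u)+1,\qquad |P_2|=|P_3|=d(u).
\]
Denote its hub $h_1$ by $h_u$. For each edge $e$ at $u$, designate a different column $x_{u,e}\in P_1$ and add a full column $\bar x_{u,e}$.

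\item For each edge $e=uv$, take a gadget whose hubs are columns. Its groups are $\{y_{u,e}\}$, $\{y_{v,e}\}$, and a third group of size two. Denote the hub missed by $y_{u,e}$ by $g_{u,e}$, and the hub missed by $y_{v,e}$ by $g_{v,e}$. Add two full rows $\bar y_{u,e}$ and $\bar y_{v,e}$.

\item Let $A$ be the set of all hubs of vertex gadgets and $D$ the set of all hubs of edge gadgets. Join $A$ completely to $D$.

\item For each vertex $u$ and each edge $e$ at $u$, add the three edges of the path
\[
\bar x_{u,e}\ -\ y_{u,e}\ -\ x_{u,e}\ -\ \bar y_{u,e}.
\]
We call this path the \emph{wire} of $(u,e)$.
\end{enumerate}
Put $k=3m+t$. The graph $B$ has $\cO(m)$ vertices. It is connected, so every bipartite completion has the same two sides.

The wires are vertex-disjoint, and they contain all edges between vertices that are not hubs. A vertex that is not a hub is adjacent to no hub outside its own gadget. Each wire lies on the induced 6-cycle
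\begin{equation}\label{eq:six}
h_u,\ \bar x_{u,e},\ y_{u,e},\ x_{u,e},\ \bar y_{u,e},\ g_{u,e},
\end{equation}
whose three possible chords are $h_ux_{u,e}$, $\ y_{u,e}g_{u,e}$, and $\bar x_{u,e}\bar y_{u,e}$.

\begin{lemma}\label{lem:forward}
If $\Gamma$ has a vertex cover $W$ of size at most $t$, then $B$ has a chordal bipartite completion with at most $k$ fill edges.
\end{lemma}
\begin{proof}
In the gadget of a vertex $u$, close $P_1$ if $u\in W$, and close $P_2$ otherwise. For each edge $e$, name its ends $u,v$ so that $u\in W$, and close $\{y_{v,e}\}$. This adds $\sum_u d(u)+|W|+m\leq k$ edges.

In the resulting graph $B_1$, every gadget is chordal bipartite by Lemma~\ref{lem:gadget}. Moreover:
\begin{itemize}
\item[($*$)] In each wire $\bar x\,y\,x\,\bar y$, at least one of $x$ and $y$ is adjacent to all three hubs of its gadget.
\end{itemize}
Suppose that $B_1$ has a long hole $Z$. We consider three cases.

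\smallskip\noindent\emph{Case 1: $Z$ avoids $A$.}
In $B_1-A$, every column of a vertex gadget has degree at most one, except for the wire vertices $x$. Suppose that such a vertex $x$ lies on $Z$. Its neighbors on $Z$ are $y$ and $\bar y$. Since $\bar x\notin Z$, the other neighbor of $y$ on $Z$ is a hub of the gadget of $y$. This hub is also adjacent to $\bar y$, so $Z$ contains a 4-cycle, which is impossible. Hence $Z$ uses only vertices of edge gadgets. There are no edges between different edge gadgets, so $Z$ lies in one of them, a contradiction.

\smallskip\noindent\emph{Case 2: $Z$ avoids $D$.}
The argument of Case~1 applies after exchanging rows with columns, $x$ with $y$, and $\bar x$ with $\bar y$.

\smallskip\noindent\emph{Case 3: $Z$ meets both $A$ and $D$.}
The hubs on $Z$ induce a complete bipartite graph with both sides nonempty. As $Z$ is a long hole, they form a path on two or three vertices. The rest of $Z$ is a path without hubs on at least three vertices, so it lies in one wire $\bar x\,y\,x\,\bar y$.

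If $Z$ has three hubs, then by parity the rest is $\bar x\,y\,x$ or $y\,x\,\bar y$. In the first case, the hub next to $x$ on $Z$ is adjacent to $\bar x$. In the second, the hub next to $y$ on $Z$ is adjacent to $\bar y$. Either edge is a chord.

If $Z$ has two hubs, then it is the cycle $h\,\bar x\,y\,x\,\bar y\,g$, where $h$ is a hub of the gadget of $x$ and $g$ is a hub of the gadget of $y$. By ($*$), one of $hx$ and $gy$ is a chord.
\end{proof}

\begin{lemma}\label{lem:backward}
If $B$ has a chordal bipartite completion with at most $k$ fill edges, then $\Gamma$ has a vertex cover of size at most $t$.
\end{lemma}
\begin{proof}
For a vertex $u$, let $f_u$ count the fill edges inside its gadget. For an edge $e=uv$, let $f_e$ count the fill edges that lie inside its gadget or equal $\bar x_{u,e}\bar y_{u,e}$ or $\bar x_{v,e}\bar y_{v,e}$. No fill edge is counted twice. By Lemma~\ref{lem:gadget}, each gadget has a closed group, so $f_u\geq d(u)$ and $f_e\geq1$.

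Let $W$ contain every vertex $u$ with $f_u>d(u)$, and one end of every edge $e$ with $f_e>1$. Then
\[
|W|\leq\sum_u\bigl(f_u-d(u)\bigr)+\sum_e(f_e-1)\leq k-3m=t .
\]

It remains to show that $W$ covers each edge $e=uv$ with $f_e=1$. The one fill edge counted by $f_e$ must close a singleton group, say $\{y_{v,e}\}$. So neither $y_{u,e}g_{u,e}$ nor $\bar x_{u,e}\bar y_{u,e}$ was added. The cycle \eqref{eq:six} needs a chord, and therefore $h_ux_{u,e}$ was added.

Now consider the gadget of $u$. Either $P_1$ is closed, or another group is closed and $h_ux_{u,e}$ is an additional fill edge. In both cases $f_u\geq d(u)+1$, so $u\in W$.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless ETH fails, neither \textsc{Chordal Bipartite Completion} nor \textsc{Strongly Chordal Completion} can be solved in time $2^{o(k+n)}$. In particular, neither can be solved in time $2^{o(k)}n^{\cO(1)}$. For \textsc{Strongly Chordal Completion}, this holds even on split graphs.
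\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:forward}, \ref{lem:backward}, and~\ref{lem:split}, the instances $(\Gamma,t)$, $(B,k)$, and $(B^*,k)$ are equivalent. The graphs $B$ and $B^*$ are built in polynomial time and have $\cO(m)$ vertices, and $k\leq5m$. An algorithm with one of the stated running times would solve \textsc{Vertex Cover} in time $2^{o(m)}$ on graphs without isolated vertices, contrary to Proposition~\ref{pr:eth}.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}

We have shown that completion to Ptolemaic graphs and to 3-leaf powers takes subexponential parameterized time, while completion to strongly chordal graphs does not unless ETH fails. The hard instances have an optimum completion that is a split graph with a known partition, so the shape of the clique tree is not the obstacle. The difficulty lies in the constraints among the neighborhoods of the components in a single clique. For Ptolemaic graphs these constraints amount to laminarity, which Section~\ref{sec:laminar} handles. For strongly chordal graphs they can encode \textsc{Vertex Cover}.

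We do not know whether the logarithm in Theorems~\ref{thm:main} and~\ref{thm:leaf} is necessary. Can these problems be solved in time $2^{\cO(\sqrt k)}n^{\cO(1)}$?

It would also be good to locate the boundary more precisely. Rooted directed path graphs are strongly chordal and include both interval and Ptolemaic graphs. Does their completion problem have a subexponential parameterized algorithm? The same question can be asked for $\ell$-leaf powers with a fixed $\ell\geq4$.

\end{document}
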